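# A short proof of Usher's classification of symplectic sums of Kodaira dimension at most zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Usher proved that a nontrivial symplectic sum along surfaces of positive genus is never rational or ruled, and he classified the sums of Kodaira dimension zero. We give a shorter proof of the full theorem. After a brief reduction to anticanonical tori in ruled surfaces, the argument is elementary bundle theory. Elementary transformations identify the K3 and Enriques surfaces, and one Stiefel–Whitney class determines the table of torus bundles.

## 1. Introduction

Let $F_i\subset X_i$ ($i=1,2$) be closed connected symplectic surfaces in closed connected symplectic 4-manifolds, with equal genus, equal area and opposite squares. A *gluing map* is an orientation-reversing isomorphism $\Phi$ of their normal circle bundles covering an orientation-preserving diffeomorphism $\phi:F_1\to F_2$. The *symplectic sum* [G, MW] is
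$$Z=(X_1\setminus\nu F_1)\cup_\Phi(X_2\setminus\nu F_2).$$
Its diffeomorphism type depends only on the smooth pairs $(X_i,F_i)$ and the isotopy class of $\Phi$.

The sum is *smoothly trivial* if some $X_i$ is an $S^2$-bundle with $F_i$ as a section. It is *relatively minimal* if neither $X_i\setminus F_i$ contains an exceptional sphere, that is, a symplectic sphere of square $-1$.

Write $K$ for the canonical class. A symplectic 4-manifold has Kodaira dimension $-\infty$ if its minimal model has $K^2<0$ or $K\cdot\omega<0$. It has Kodaira dimension $0$ if its minimal model has $K^2=K\cdot\omega=0$.

For commuting $A,B\in SL(2,\mathbb Z)$ and $v\in\mathbb Z^2$, take the linear $T^2$-bundle over $T^2$ with monodromies $A,B$. Reglue a neighbourhood of one fibre by $(\theta,p)\mapsto(\theta,p+\theta v)$, where $\theta\in\mathbb R/\mathbb Z$. Call the result $M(A,B;v)$, and put
$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad P_z(v)=M(I,-U^z;v),\qquad Q_z(v)=M(-I,U^z;v).$$

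**Theorem (Usher [U2]).** *Let $Z$ be a smoothly nontrivial, relatively minimal symplectic sum along surfaces of positive genus.*

*(a) $Z$ does not have Kodaira dimension $-\infty$.*

*(b) If $Z$ has Kodaira dimension $0$, then, up to the order of the summands, the diffeomorphism types of $X_1,X_2,Z$ are given by a row of the table below, with $n\in\mathbb Z$. Every entry of the last column arises from the summands in its row as a smoothly nontrivial, relatively minimal symplectic sum along tori.*

| $X_1$ | $X_2$ | $Z$ |
|---|---|---|
| $\mathbb{CP}^2\#(18-k)\overline{\mathbb{CP}^2}$ | $\mathbb{CP}^2\#k\overline{\mathbb{CP}^2}$ | K3 |
| $S^2\times S^2$ | $\mathbb{CP}^2\#17\overline{\mathbb{CP}^2}$ | K3 |
| $\mathbb{CP}^2\#(9-k)\overline{\mathbb{CP}^2}$ | $(S^2\times T^2)\#k\overline{\mathbb{CP}^2}$ | Enriques |
| $S^2\times S^2$ | $(S^2\times T^2)\#8\overline{\mathbb{CP}^2}$ | Enriques |
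| $\mathbb{CP}^2\#9\overline{\mathbb{CP}^2}$ | $S^2\tilde\times T^2$ | Enriques |
| $S^2\times T^2$ | $S^2\times T^2$ | $P_n(0,0),\ Q_{2n}(0,0),\ P_{2n}(0,1),\ Q_{2n}(0,1)$ |
| $S^2\times T^2$ | $S^2\tilde\times T^2$ | $Q_{2n+1}(0,0),\ Q_{2n+1}(0,1)$ |
| $S^2\tilde\times T^2$ | $S^2\tilde\times T^2$ | $P_n(1,0),\ Q_{2n}(1,0),\ P_{2n+1}(0,1)$ |

Here $S^2\tilde\times T^2$ is the nontrivial $S^2$-bundle over $T^2$. As in [U2], we use the standard descriptions [GS] in terms of the rational elliptic surface $E(1)$. The K3 surface is the fibre sum of two copies of $E(1)$. The Enriques surface is $E(1)$ with two logarithmic transformations of multiplicity two.

### Previous work

Usher deduces (a), and the minimality of $Z$, from [U1]. That paper degenerates holomorphic spheres in the sum and then analyses five cases, one of which uses the Friedman–Morgan chamber structure.

To identify the K3 and Enriques surfaces, he uses Sikorav's symplectic isotopy theorem for cubics. He also uses the theorem that every orientation-preserving diffeomorphism of $\partial(E(1)\setminus\nu F)$ extends to the interior. He identifies the torus bundles by van Kampen computations and the theorem that their total spaces are determined by $\pi_1$.

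Li–Yau [LY] and Li–Zhang [LZ, §3] later proved positivity properties of the adjoint class $K+F$ and computed the Kodaira dimension of a sum from it. This gives (a) and the first step of (b). Li–Mak [LM] classified symplectic anticanonical pairs up to deformation. I know of no complete proof of (b) other than Usher's.

### What is new

The proof below uses none of the results just listed. There are two main simplifications.

1. **K3 and Enriques (§§3–4).** Two ruled surfaces containing the same double cover of the base differ by elementary transformations. Also, when $F_1^2=1$, the sum does not depend on the lift $\Phi$ of $\phi$. These two observations replace both the isotopy theorem and the extension theorem, and they treat the two surfaces together.
2. **Torus bundles (§5).** The sum is a circle bundle over one of two 3-manifolds. Two parity relations for its class $w_2$ give the last three rows of the table, with no group presentations.

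Section 2 follows the adjoint-class idea of [LY, LZ]. I claim no novelty for its statements, but give short direct proofs. Lemma 5 is due to Gompf, and its proof is included.

### Background results

We identify classes with their Poincaré duals. We use positivity of intersections and the adjunction inequality for $J$-holomorphic curves [MS]. We also use the light cone lemma: if $b^+=1$ and $a^2,\ b^2,\ a\cdot\omega,\ b\cdot\omega$ are all nonnegative, then $a\cdot b\ge0$.

The other inputs are the following. All of them underlie the original proof as well, with wall crossing entering there through (F1).

**(F1)** [Liu, T] A minimal symplectic 4-manifold with $K^2<0$ or $K\cdot\omega<0$ is $\mathbb{CP}^2$ or an $S^2$-bundle with symplectic fibres. These manifolds and their blowups are called *rational or ruled*. We write $f$ for the fibre class.

**(F2)** [T, LL1, LL2] Fix a compatible almost complex structure $J$. Call a class *effective* if it is a sum, possibly empty, of classes of irreducible $J$-curves.

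- If $b^+>1$, then $K$ is effective.
- If $X$ is rational or ruled and $D^2\ge K\cdot D$, then $D$ or $K-D$ is effective, unless $X$ is ruled over a surface of genus $h>0$ and $D\cdot f=-1$.

The second statement is Taubes' theorem together with the wall-crossing number, which is $\pm1$ in the rational case and $\pm(1+D\cdot f)^h$ otherwise. See [Z, §2] for this formulation.

**(F3)** [M, W] Let $F\subset X$ be a symplectic surface of positive genus, and let $J$ be generic among compatible structures preserving $TF$. Then every exceptional class contains an embedded $J$-sphere. If $X$ is an $S^2$-bundle with symplectic fibres, the $J$-spheres in class $f$ are the fibres of a smooth $\mathbb{CP}^1$-bundle with structure group $PGL(2,\mathbb C)$. The usual genericity argument applies because no nonconstant $J$-sphere lies in $F$; see also [MO, Theorem 1.2.7].

**(F4)** [SF] An oriented $T^2$-bundle over $T^2$ is isomorphic to $M(A,B;v)$, where $A,B$ are its monodromies and $v$ is the obstruction to extending a section from the complement of a disc. Changing $v$ by a column of $A-I$ or $B-I$ does not change the bundle.

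## 2. Reduction to anticanonical tori

**Proposition 1.** *Let $F\subset X$ be a connected symplectic surface of genus $g>0$ which meets every exceptional sphere and is not a section of an $S^2$-bundle structure on $X$. Put $D=K+F$. Then $D^2\ge0$, and either $D\cdot\omega>0$ or $D=0$.*

*Proof.* Choose $J$ as in (F3). For every exceptional class $E$, adjunction and positivity of intersections give
$$D\cdot F=2g-2\ge0,\qquad D\cdot E=F\cdot E-1\ge0. \tag{1}$$

Suppose first that $D$ is effective. Then $D\cdot\omega>0$ or $D=0$. If $D^2<0$, some component $C$ of $D$ has $D\cdot C<0$, and hence $C^2<0$. By (1), $C\ne F$, so $F\cdot C\ge0$ and $K\cdot C<0$. The adjunction inequality makes $C$ an exceptional sphere, contradicting (1). So the proposition holds whenever $D$ is effective. By (F2), this covers $b^+>1$.

Next let $X$ be rational or ruled. We have $D^2-K\cdot D=D\cdot F\ge0$, and $K-D=-F$ has negative area. By (F2), $D$ is effective unless $X$ is ruled and $F\cdot f=1$. If such an $X$ were a proper blowup of an $S^2$-bundle, then $f=E+(f-E)$ would be a sum of two exceptional classes, and (1) would give $F\cdot f\ge2$. So $X$ would be an $S^2$-bundle with $F$ a section of the ruling in (F3), which is excluded.

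In the remaining case $b^+=1$ and $K=K_0+\sum E_j$, where $K_0$ is pulled back from a minimal model. By (F1), $K_0^2\ge0$ and $K_0\cdot\omega\ge0$. In particular $D\cdot\omega>0$. Put $m_j=F\cdot E_j\ge1$ and $F_0=F+\sum m_jE_j$. Then $F_0\cdot\omega>0$ and
$$F_0^2+K_0\cdot F_0=2g-2+\sum m_j(m_j-1)\ge0.$$
If $K_0\cdot F_0<0$, then $F_0^2>0$, contradicting the light cone lemma. So $K_0\cdot F=K_0\cdot F_0\ge0$, and (1) gives
$$D^2=K_0^2+K_0\cdot F+\sum D\cdot E_j+D\cdot F\ge0.\qquad\square$$

**Lemma 2** (cf. [IP, Lemma 2.2])**.** *For a symplectic sum, with $D_i=K_{X_i}+F_i$,*
$$K_Z^2=D_1^2+D_2^2,\qquad K_Z\cdot\omega=D_1\cdot\omega_1+D_2\cdot\omega_2.$$

*Proof.* Collapsing the normal circles in the gluing hypersurface gives a map $q:Z\to X_0=X_1\cup_\phi X_2$ with $q_*[Z]=[X_1]+[X_2]$. By the construction of the sum [G, Theorem 1.4], $[\omega]$ is the pullback of a class on $X_0$ restricting to $[\omega_i]$ on $X_i$.

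Near the hypersurface, $TZ$ is the sum of the pullback of $TF_1$ and a complex line trivialised by the vector field rotating the circles. So the canonical bundle of $Z$ descends to a line bundle on $X_0$. The rotation field vanishes simply along $F_i$, so this line bundle has class $K_{X_i}+F_i$ on $X_i$. (Near $F_i=\{w=0\}$ its generator is $d\zeta\wedge dw/w$.) Now evaluate both products on $[X_1]+[X_2]$. $\square$

**Proof of (a).** Proposition 1 and Lemma 2 give $K_Z^2\ge0$ and $K_Z\cdot\omega\ge0$. If $Z$ had Kodaira dimension $-\infty$, it would be rational or ruled, so $b^+=1$. The class $S$ of a line or fibre would satisfy $S^2\ge0$, $S\cdot\omega>0$ and $K_Z\cdot S<0$. This contradicts the light cone lemma. $\square$

Now suppose $Z$ has Kodaira dimension $0$. Each blowup lowers $K^2$ by one, and $K_Z^2\ge0$, so $Z$ is minimal. Hence $K_Z\cdot\omega=0$, which forces $D_1=D_2=0$. By adjunction the $F_i$ are tori.

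Thus each $(X_i,F_i)$ is an *anticanonical pair*: a symplectic 4-manifold with a symplectic torus in the class $-K$. It remains to determine the sums of such pairs.

## 3. Anticanonical pairs

Diffeomorphisms of pairs will preserve the orientations of both $X$ and $F$. To *blow up a pair* is to blow up a point of $F$ and take the proper transform, which we identify with $F$.

Any two oriented charts $(\mathbb C^2,\mathbb C\times0)\to(X,F)$ are related near the origin by an isotopy of the pair. (Move the centres together, linearise, and use that the relevant group of block triangular matrices is connected.) So the blowup is independent of the point and the chart, up to a diffeomorphism whose restriction to $F$ is isotopic to the identity.

A small symplectic blowup of an anticanonical pair is anticanonical. Conversely, every exceptional class in an anticanonical pair has $F\cdot E=1$, so by (F3) it contains a sphere meeting $F$ once, positively and transversely. After making the intersection orthogonal [G, Lemma 2.3], we can blow this sphere down to get an anticanonical pair.

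A *ruled pair* is a smooth $\mathbb{CP}^1$-bundle $X\to\Sigma$ with structure group $PGL(2,\mathbb C)$, together with a torus $F\subset X$, such that:

- $F\to\Sigma$ is an orientation-preserving double cover, possibly branched;
- over a disc $\Delta$ around each branch point, the pair is $(\Delta\times\mathbb{CP}^1,\{(b,w):b=w^2\})$.

**Lemma 3.** *An anticanonical pair with $X\ne\mathbb{CP}^2$ is diffeomorphic to a $k$-fold blowup of a ruled pair, for some $k\ge0$.*

*Proof.* Blow down until the pair is minimal. Since $K\cdot\omega<0$, (F1) shows that we reach an $S^2$-bundle or $\mathbb{CP}^2$. In the second case, stop one step earlier, at the $S^2$-bundle $\mathbb{CP}^2\#\overline{\mathbb{CP}^2}$.

Use the ruling from (F3). Since $F\cdot f=2$, the torus meets each fibre either twice, positively and transversely, or at one simple tangency. By the local form of a tangency of $J$-curves [MS, Appendix E], in a suitable trivialisation $F$ is there a graph $b=w^2+r(w)$ with $r=O(|w|^3)$.

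Replace $r$ by $\chi(|w|/\delta)\,r$, where $\chi$ is a cutoff equal to $0$ near $0$ and to $1$ on $[1,\infty)$. The derivative of this term is $O(|w|^2)$ uniformly in $\delta$. So for small $\delta$ this isotopy of $F$ creates no new tangencies, and the result is a ruled pair. $\square$

In a ruled pair, pull back to $F$ a complex structure on $\Sigma$ for which the coordinates $b$ are holomorphic. The deck involution $\tau$ is then an automorphism of an elliptic curve. By Riemann–Hurwitz, we can identify $F$ with $\mathbb R^2/\mathbb Z^2$ so that one of the following holds:

- *rational case:* $\Sigma=S^2$ and $\tau=-1$;
- *irrational case:* $\Sigma=T^2$ and $\tau$ is translation by a point of order two.

After $k$ blowups, $F^2=K^2$ equals $8-k$ in the first case and $-k$ in the second. For $\mathbb{CP}^2$ it equals $9$. The two $S^2$-bundles over a given base become diffeomorphic after one blowup. So the equation $F_1^2+F_2^2=0$ gives exactly the first two columns of the table.

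**Lemma 4.** *Let $(X,F)$ and $(X',F')$ be ruled pairs, and let $\psi:F\to F'$ be an orientation-preserving diffeomorphism with $\psi\tau=\tau'\psi$. For every $k\ge1$, the $k$-fold blowups of the pairs are diffeomorphic by a map whose restriction to $F$ is isotopic to $\psi$.*

*Proof.* It suffices to treat $k=1$. Near the fixed points, both involutions are $w\mapsto-w$. By linearising $\psi$ there and using the connectedness of $GL^+(2,\mathbb R)$, we can isotope $\psi$ equivariantly to be $w\mapsto w$ near each fixed point. It then descends to a diffeomorphism of the bases, which we use to identify them. In the local models, $\psi$ extends by the identity to a bundle isomorphism near the branch points.

Over any other point $b$, the Möbius maps $X_b\to X'_b$ agreeing with $\psi$ on the two points of $F$ form a copy of $\mathbb C^*$. This is connected, so the isomorphism extends over 1-handles of the base. It therefore extends over the complement of a disc $\Delta=\{|b|<1\}$ whose closure contains no branch point.

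Over $\Delta$, both pairs are $\Delta\times(\mathbb{CP}^1,\{0,\infty\})$, compatibly with $\psi$. Over $\partial\Delta$, our isomorphism is multiplication by a loop in $\mathbb C^*$, which is homotopic to a power of $b$. So $X'$ is one of the pairs $X^{(m)}$, $m\in\mathbb Z$, obtained from $X=X^{(0)}$ by regluing $\Delta\times\mathbb{CP}^1$ via $w\mapsto b^mw$.

Consider the map $X^{(m)}\dashrightarrow X^{(m+1)}$ which is the identity outside $\Delta$ and is
$$(b,w)\mapsto(b,bw)$$
over $\Delta$. This is the classical elementary transformation. It lifts to a diffeomorphism from the blowup at $(0,\infty)$ to the blowup at $(0,0)$, and it is the identity on $F$. Both centres lie on $F$, and the blowup of a pair does not depend on the centre. Composing these diffeomorphisms proves the lemma. $\square$

## 4. A rational summand: K3 and Enriques

In this section only smooth types matter, so we ignore areas. A tilde denotes the one-point blowup of a pair.

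**Lemma 5** (Gompf [G, Lemma 5.1])**.** *If $F_1^2+F_2^2=1$, every sum of $\tilde X_1$ and $X_2$ is diffeomorphic to a sum of $X_1$ and $\tilde X_2$.*

*Proof.* Identify $F_1$ and $F_2$ by $\phi$, and choose holomorphic structures on this surface and on the normal bundle $L_1$ of $F_1\subset X_1$. If $p$ is the point blown up, the gluing map identifies the normal bundle $L_2$ of $F_2$ with $L_1^{-1}\otimes\mathcal O(p)$. So $L_1\otimes L_2$ has a section $s$ with $|s|<1$ and a single simple zero, at $p$.

In the blowup of $L_1$ at $p$, the complement of the proper transform of the zero section is $\{u_1u_2=s\}\subset L_1\oplus L_2$. The set $\{|u_2|>1\}$ is a punctured tubular neighbourhood of that proper transform. Hence the sum is
$$(X_1\setminus\nu F_1)\ \cup\ \{u_1u_2=s,\ |u_1|\le1,\ |u_2|\le1\}\ \cup\ (X_2\setminus\nu F_2),$$
glued by $u_i$ along $|u_i|=1$. This description is symmetric in the two indices. $\square$

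**Lemma 6.** *If the $F_i$ are tori and $F_1^2=1$, then gluing maps which cover isotopic diffeomorphisms are isotopic.*

*Proof.* After lifting the isotopy, the two gluing maps differ by a fibrewise rotation $F_1\to S^1$. In suitable linear coordinates $(x,y)$ on $F_1$, this is homotopic to $e^{2\pi imx}$ for some integer $m$. The circle bundle has degree one, so it is the quotient of $\mathbb R^2\times S^1$ by
$$(x,y,u)\sim(x+1,y,u)\sim(x,y+1,e^{\pm2\pi ix}u).$$
The maps $(x,y,u)\mapsto(x,y+t,u)$ descend to bundle automorphisms. At $t=0$ we get the identity, and at $t=\mp m$ we get rotation by $e^{2\pi imx}$. $\square$

**Proposition 7.** *Let $Z$ be a sum of anticanonical pairs with $X_1$ rational. Then $Z$ is diffeomorphic to the K3 surface if $X_2$ is rational, and to the Enriques surface otherwise.*

*Proof.* We first show that each case yields only one diffeomorphism type.

If $F_1^2<1$, then $X_1$ is not minimal. If $F_1^2>1$, then $F_2^2<0$, so $X_2$ is not minimal. By Lemma 5 we can therefore move blowups from one side to the other until $F_1^2=1$ and $F_2^2=-1$. Then $X_1$ is the 7-fold blowup of a rational ruled pair. Likewise $X_2$ is the 9-fold blowup of a rational ruled pair or the 1-fold blowup of an irrational one.

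Take a second sum $Z'$ in the same case, normalised in the same way. The involutions of $F_2$ and $F_2'$ are conjugate by an element of $SL(2,\mathbb Z)$. So Lemma 4 gives a diffeomorphism $\psi_2:(X_2,F_2)\to(X_2',F_2')$.

The map $\phi'^{-1}\psi_2\phi:F_1\to F_1'$ is isotopic to a linear map, and every linear map commutes with $-1$. So Lemma 4 also gives a diffeomorphism $\psi_1:(X_1,F_1)\to(X_1',F_1')$ whose restriction to $F_1$ is isotopic to $\phi'^{-1}\psi_2\phi$.

By uniqueness of tubular neighbourhoods, we may assume that the $\psi_i$ restrict to isomorphisms of the normal circle bundles. The gluing maps $\Phi$ and $\psi_2^{-1}\Phi'\psi_1$ then cover isotopic diffeomorphisms. Lemma 6 gives $Z\cong Z'$.

It now suffices to exhibit one sum in each case. A regular fibre of $E(1)$ is anticanonical, and the fibre sum of two copies of $E(1)$ is the K3 surface.

For the second case, let $t_0$ be a point of order two on an elliptic curve $T^2$, and put
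$$R=(T^2\times\mathbb{CP}^1)\big/\big((t,w)\sim(t+t_0,1/w)\big).$$
This is an irrational ruled surface. The image $F$ of $T^2\times\{0,\infty\}$ is a connected torus. It is anticanonical, because $dt\wedge dw/w$ is invariant up to sign and $H^2(R;\mathbb Z)$ has no torsion.

The projection $R\to\mathbb{CP}^1/(w\sim1/w)$ is an elliptic fibration with $F$ as a regular fibre and with double fibres over $w=\pm1$. Away from the double fibres it is a principal $T^2$-bundle over an annulus, hence trivial. So $R$ is $T^2\times S^2$ with two logarithmic transformations of multiplicity two. Its fibre sum with $E(1)$ is therefore $E(1)$ with two such transformations, which is the Enriques surface. $\square$

## 5. Two irrational summands: torus bundles

Now both $X_i$ are irrational. Since $F_i^2\le0$ and $F_1^2+F_2^2=0$, both pairs are ruled pairs over tori $\Sigma_i$. Let $j_i\in\mathbb Z/2$ be $0$ if $X_i$ is the trivial bundle and $1$ otherwise. If $j_1\ne j_2$, order the summands so that $j_1=0$. We write $S(\cdot)$ for a unit sphere bundle.

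**Step 1: $Z$ is a circle bundle.** The structure group $\{w\mapsto aw^{\pm1}\}$ of the pair $(X_i,F_i)$ reduces to the subgroup $|a|=1$. This is the group $O(2)\subset SO(3)$ of rotations preserving an axis. So there is a real plane bundle $V_i\to\Sigma_i$ with
$$X_i=S(V_i\oplus\det V_i),\qquad F_i=S(\det V_i). \tag{2}$$
Squares of degree-one classes vanish in $H^*(T^2;\mathbb Z/2)$, so $j_i=w_2(V_i\oplus\det V_i)=w_2(V_i)$.

The circles of latitude make $X_i\setminus\nu F_i$ a circle bundle over the interval bundle of $\det V_i$, whose boundary is $F_i$. The gluing map matches these circles. Hence $Z=S(V)$ for a plane bundle $V$ over the union $N$ of the two interval bundles, and $V|_{\Sigma_i}=V_i$.

Isotope $\phi$ to be linear. The two involutions become translations of one torus $F$ by points $t_1,t_2$ of order two, and
$$N=F\times[0,1]\big/\big((p,0)\sim(p+t_1,0),\ \ (p,1)\sim(p+t_2,1)\big).$$
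The two ends are the one-sided tori $\Sigma_1$ and $\Sigma_2$. Crossing either reverses the orientation of $F\times(0,1)$, so $\Sigma_1\cup\Sigma_2$ is dual to $w_1(N)\neq0$.

The manifold $N$ is itself a circle bundle over the torus $T=F/\langle t_1,t_2\rangle$. There are two cases.

- **(A)** $t_1=t_2$. Then $\Sigma_1$ and $\Sigma_2$ are sections of $N\to T$.
- **(B)** $t_1\ne t_2$. Then $\Sigma_i=S(\ell_i)$ for distinct nontrivial real line bundles $\ell_i\to T$, and $F=\Sigma_1\times_T\Sigma_2$. So $N$ is the fibrewise join $S(\ell_1\oplus\ell_2)$. This circle bundle has $w_2=w_1(\ell_1)w_1(\ell_2)\ne0$.

**Step 2: $Z$ is a torus bundle.** The fibres of the composite $Z\to N\to T$ are orientable circle bundles over circles, hence tori. Choose a basis for $H_1$ of the fibre whose first vector is the circle of $S(V)$. The monodromy preserves this vector up to sign, so it has the form
$$\gamma\mapsto(-1)^{\varepsilon(\gamma)}U^{\lambda(\gamma)}$$
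for homomorphisms $\varepsilon:\pi_1T\to\mathbb Z/2$ and $\lambda:\pi_1T\to\mathbb Z$. The second basis vector projects to the fibre of $N\to T$. So $\varepsilon$ pulls back to $w_1(N)$, and in particular $\varepsilon\ne0$.

Choose a basis $\alpha,\beta$ of $\pi_1T$ with $\lambda(\alpha)=0$, and put $z=\lambda(\beta)$. If $\varepsilon(\alpha)=0$, then $Z=P_z(v)$ for some $v$, by (F4). If $\varepsilon(\alpha)=1$, add $\alpha$ to $\beta$ if necessary to make $\varepsilon(\beta)=0$; then $Z=Q_z(v)$. In either case (F4) lets us change $v=(v_1,v_2)$ by $(2,0)$ and by some vector with second entry $2$.

In case (A), a section of $S(V_1)$ over the complement of a disc in $\Sigma_1\cong T$ is a section of $Z\to T$ there. Its obstruction is $(e,0)$ with $e\equiv w_2(V_1)\pmod 2$. So we may take $v=(j_1,0)$.

In case (B), $v_2$ is the obstruction to a section of $N\to T$, so it is odd, and we may take $v_2=1$. Changing the basis of the fibre by a power of $U$ preserves the monodromy and gives $v=(0,1)$.

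**Step 3: matching $Z$ with its summands.** Let $c\in H_1(N;\mathbb Z/2)$ be dual to $w_2(V)$, so that $j_i=c\cdot\Sigma_i$.

Let $N_\gamma\subset N$ be the surface lying over a simple closed curve $\gamma\subset T$. Cut it along a fibre to get an annulus, and choose a section of $S(V)$ over the annulus. By the monodromy formula, the two boundary values of this section differ by $\pm\lambda(\gamma)$ turns. Hence $c\cdot N_\gamma=\lambda(\gamma)$ mod $2$.

Taking $\gamma=\alpha$ and $\gamma=\beta$ shows that $c$ projects to $z\alpha\in H_1(T;\mathbb Z/2)$. Evaluating $w_1(N)$ on $c$ now gives
$$j_1+j_2=z\,\varepsilon(\alpha)\pmod 2. \tag{3}$$

In case (B), consider the homomorphism $\pi_1N\to(\mathbb Z/2)^2$ given by intersection with $\Sigma_1$ and $\Sigma_2$. It is onto, because these tori are disjoint and one-sided. It kills the fibre of $N\to T$, which meets each of them twice. So it induces an isomorphism $H_1(T;\mathbb Z/2)\to(\mathbb Z/2)^2$ sending $z\alpha$ to $(j_1,j_2)$. Thus
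$$\text{in case (B),}\qquad j_1=j_2=0\iff z\text{ is even}. \tag{4}$$

Relations (3) and (4) leave these possibilities:

| Monodromy | Case (A): $v=(j_1,0)$ | Case (B): $v=(0,1)$ |
|---|---|---|
| $P_z$ or $Q_z$, $z$ even | $j_1=j_2$ | $j_1=j_2=0$ |
| $P_z$, $z$ odd | $j_1=j_2$ | $j_1=j_2=1$ |
| $Q_z$, $z$ odd | $(j_1,j_2)=(0,1)$ | $(j_1,j_2)=(0,1)$ |

Sorted by $(j_1,j_2)$, these are exactly the last three rows of the theorem's table.

## 6. Every entry occurs

Any two anticanonical pairs with opposite squares can be summed symplectically, after rescaling one form. The sum is relatively minimal because $F\cdot E=1$ for every exceptional sphere. It is smoothly nontrivial because $F\cdot f\equiv f^2=0\pmod 2$ for the fibre of any $S^2$-bundle.

Let $M=P_z(v)$ or $Q_z(v)$ be an entry of the table, with fibre coordinates $(x,y)$. Forgetting $x$ exhibits $M$ as a circle bundle $S(V)$ over a 3-manifold $N$. In turn, $N$ is a circle bundle over a torus $T$, with $w_1\ne0$ and $w_2=v_2$.

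- If $v_2=0$, then $N$ is as in (A), with $\Sigma_1=\{y=0\}$ and $\Sigma_2=\{y=\tfrac12\}$. Moreover $w_2(V|_{\Sigma_1})=v_1$.
- If $v_2=1$, then $N$ is as in (B). Indeed, a nonorientable plane bundle over $T$ is determined by $w_1$ and $w_2$, since its twisted Euler class lies in $\mathbb Z/2$. Take for $w_1(\ell_1)$ and $w_1(\ell_2)$ the two nonzero classes other than $w_1$.

Put $V_i=V|_{\Sigma_i}$. Since $M$ is orientable, $\det V_i$ is the normal bundle of $\Sigma_i$ in $N$. Cut $M$ along the preimage of $F\times\{\tfrac12\}$ and collapse the boundary circles. This gives two pairs of the form (2) whose sum is $M$.

Orient $X_i$ from $M$, and orient $F_i$ and $\Sigma_i$ from $T$. On $X_i$, take a closed 2-form positive on the fibres and add a large multiple of an area form pulled back from $\Sigma_i$. This form is symplectic [Th], and it makes $F_i$ symplectic because $F_i$ covers $\Sigma_i$.

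By adjunction, $K+F_i$ is orthogonal to both $f$ and $F_i$. These classes span the rational homology, and the integral homology has no torsion, so the pairs are anticanonical. Thus $M$ is a sum of the required kind. By Step 3, its summands are those of its row.

Finally, every summand in the first five rows contains an anticanonical symplectic torus. Take a cubic in $\mathbb{CP}^2$, a curve of bidegree $(2,2)$ in $S^2\times S^2$, or one of the pairs just constructed, and blow up as needed. Proposition 7 identifies the resulting sums. This completes the proof of the theorem. $\blacksquare$

## References

[G] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995), 527–595.

[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, AMS, 1999.

[IP] E. Ionel and T. Parker, *The symplectic sum formula for Gromov–Witten invariants*, Ann. of Math. 159 (2004), 935–1025.

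[LL1] T.-J. Li and A.-K. Liu, *General wall crossing formula*, Math. Res. Lett. 2 (1995), 797–810.

[LL2] T.-J. Li and A.-K. Liu, *The equivalence between SW and Gr in the case where $b^+=1$*, Int. Math. Res. Not. (1999), 335–345.

[LM] T.-J. Li and C. Y. Mak, *Symplectic log Calabi–Yau surface—deformation class*, arXiv:1510.06131.

[LY] T.-J. Li and S.-T. Yau, *Embedded surfaces and Kodaira dimension*, preprint, as described in [LZ].

[LZ] T.-J. Li and W. Zhang, *Additivity and relative Kodaira dimensions*, arXiv:0904.4294.

[Liu] A.-K. Liu, *Some new applications of general wall crossing formula, Gompf's conjecture and its applications*, Math. Res. Lett. 3 (1996), 569–585.

[M] D. McDuff, *The structure of rational and ruled symplectic 4-manifolds*, J. Amer. Math. Soc. 3 (1990), 679–712.

[MO] D. McDuff and E. Opshtein, *Nongeneric $J$-holomorphic curves and singular inflation*, Algebr. Geom. Topol. 15 (2015), 231–286.

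[MS] D. McDuff and D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[MW] J. McCarthy and J. Wolfson, *Symplectic normal connect sum*, Topology 33 (1994), 729–764.

[SF] K. Sakamoto and S. Fukuhara, *Classification of $T^2$-bundles over $T^2$*, Tokyo J. Math. 6 (1983), 311–327.

[T] C. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996), 845–918.

[Th] W. Thurston, *Some simple examples of symplectic manifolds*, Proc. Amer. Math. Soc. 55 (1976), 467–468.

[U1] M. Usher, *Minimality and symplectic sums*, Int. Math. Res. Not. (2006); arXiv:math/0606543.

[U2] M. Usher, *Kodaira dimension and symplectic sums*, Comment. Math. Helv. 84 (2009), 57–85.

[W] C. Wendl, *Holomorphic Curves in Low Dimensions*, Lecture Notes in Math. 2216, Springer, 2018.

[Z] W. Zhang, *The curve cone of almost complex 4-manifolds*, Proc. London Math. Soc. 115 (2017); arXiv:1501.06744.
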